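\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\WW{{\mathrm W}}
\def\Rc{{\mathrm{Rc}}}
\def\SS{{\mathrm S}}
\def\KK{{\mathrm K}}
\def\id{\mathrm{Id}}

\begin{document}

\title[Definiteness of Pinched Four-manifolds]{A Short Proof of Definiteness for Pinched Four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X. Cao and H. Tran proved that a closed four-manifold of positive scalar curvature is definite if its biorthogonal curvature satisfies any one of four pinching conditions. We give a short proof which treats the self-dual and anti-self-dual halves separately and uses no Kato inequality. It also shows that the metric is conformal to one of half positive isotropic curvature. Their companion theorem on metrics with harmonic Weyl tensor then follows from the maximum principle.
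\end{abstract}
\maketitle

\section{Introduction}

How much of the topology of a manifold is decided by bounds on its sectional curvature? Two classical questions have guided work on this subject in dimension four. H. Hopf asked whether $\mathbb{S}^2\times\mathbb{S}^2$ can be positively curved, and S. T. Yau \cite[Problem 12]{Yau} asked for pinching theorems that compare sectional curvature with scalar curvature. Both lead to the biorthogonal curvature of a tangent plane $P$,
\[
\KK^\perp(P)=\tfrac12\big(\KK(P)+\KK(P^\perp)\big),
\]
where $\KK$ is the sectional curvature. R. Bettiol \cite{Bettiol} constructed metrics with $\KK^\perp>0$ on $\mathbb{S}^2\times\mathbb{S}^2$, and a recent preprint of S. Brendle and P. K. Hung \cite{BH} constructs one with $\KK>0$. Pinching, in contrast, does restrict the intersection form. We refer to \cite{CR} for Yau's problem in dimension four and to \cite{LMP} for recent results in all dimensions.

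Throughout, manifolds are connected and oriented, as in the definition of definiteness in \cite{CT}, and \emph{definite} means $b_+b_-=0$. We write $\SS$, $\Rc$ and $\WW^\pm$ for the scalar curvature, the Ricci curvature and the two halves of the Weyl tensor. The extrema $\KK^\perp_{\min}$ and $\KK^\perp_{\max}$ are taken at each point, and $\lambda_1$ is the first positive eigenvalue of the Laplacian on functions. Our aim is a simple proof of the following result.

\begin{theorem}[Cao--Tran {\cite[Theorem 1.1]{CT}}]\label{main}
Let $(M,g)$ be a closed four-manifold with $\SS>0$. Assume that one of these conditions holds on all of $M$:
\begin{enumerate}
\item $\KK^\perp\leq \frac{\SS(2\SS+9\lambda_1)}{12(\SS+3\lambda_1)}$;
\item $\Rc\geq k$ and $\KK^\perp\leq\frac56k$ for some constant $k>0$;
\item $\KK^\perp\geq\frac{\SS^2}{24(\SS+3\lambda_1)}$;
\item $\KK^\perp_{\min}\geq\frac{\SS}{2(2\SS+9\lambda_1)}\KK^\perp_{\max}$.
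\end{enumerate}
Then $M$ is definite.
\end{theorem}

\begin{remark}
R. Di\'ogenes, E. Ribeiro Jr. and E. Rufino \cite{DRR} proved case $(3)$ independently.
\end{remark}

Our argument gives a stronger conclusion. A metric has \emph{half positive isotropic curvature} \cite{RS} if, for one choice of sign, $\frac{\SS}{6}\id-\WW^\pm$ is everywhere positive definite.

\begin{theorem}\label{conformal}
Under the hypotheses of Theorem \ref{main}, $g$ is conformal to a metric of half positive isotropic curvature.
\end{theorem}

Unlike a condition involving $\lambda_1$, this property always passes to covering spaces.

\begin{coro}\label{covers}
Under the hypotheses of Theorem \ref{main}, every finite cover of $M$ is definite.
\end{coro}

The same conformal factor also gives the second theorem of Cao and Tran, whose case $(3)$ is due to Ribeiro \cite{Ribeiro}.

\begin{theorem}[{\cite[Theorem 1.2]{CT}}]\label{weyl}
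If, in addition to the hypotheses of Theorem \ref{main}, $\delta\WW=0$, then $\WW^+\equiv0$ or $\WW^-\equiv0$.
\end{theorem}

The earlier proofs known to us, \cite{CT} and, for case $(3)$, \cite{DRR}, follow one scheme. They take two harmonic forms $\omega_\pm$ and couple them by applying the Poincar\'e inequality to $|\omega_+|^{1/2}-t|\omega_-|^{1/2}$. This requires W. Seaman's refined Kato inequality \cite{Seaman}, a regularization at the zeros of the forms, an estimate for the discriminant of a quadratic polynomial in $t$, and a study of the equality case. The scheme comes from work on the Weyl tensor \cite{Yang,Ribeiro} and is still in use; see \cite{CW}.

We argue with one function at a time instead. Let $V_\pm$ be the lowest eigenvalue of $\frac{\SS}{6}\id-\WW^\pm$. The Poincar\'e inequality and a completed square show that an operator $-\Delta+V$, with $V>-\lambda_1$, is positive whenever $V/(\lambda_1+V)$ has positive integral. A one-line identity shows that condition $(1)$ implies
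\[
\frac{V_+}{\lambda_1+V_+}+\frac{V_-}{\lambda_1+V_-}\geq0.
\]
By the intermediate value theorem, the two terms cannot both have integral zero. Hence one of the operators $-\Delta+V_\pm$ is positive, and a conformal change reduces Theorem \ref{main} to Bochner's classical vanishing argument.

Both tools have precedents. Conformal deformation of a scalar curvature modified by the Weyl tensor is a technique of M. Gursky \cite{Gursky}; see also \cite{GL}, and \cite{CZ} for isotropic curvature. Here it replaces the refined Kato inequality, which Seaman also derived from conformal invariance. Lower bounds for $-\Delta+U$ in terms of $\int U^{-p}$ are given by J. Dolbeault, M. Esteban, A. Laptev and M. Loss \cite{DELL}, and our positivity criterion is the elementary case $p=1$, $U=\lambda_1+V$, of that idea. Our contribution is to apply it to each half separately and to observe that it yields exactly the Cao--Tran bound.

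Section \ref{prelim} recalls the standard facts we use and reduces the four conditions to the first. Section \ref{deform} proves Theorems \ref{main} and \ref{conformal} and Corollary \ref{covers}. Section \ref{harmonicweyl}, on which those proofs do not depend, proves Theorem \ref{weyl}.

\section{Preliminaries}\label{prelim}

We use the convention $\Delta=\operatorname{div}\nabla$. The curvature decomposition, the conformal transformation laws and the Weitzenb\"ock formula below can be found in \cite{Besse}.

\subsection{\textbf{Curvature decomposition}}
With respect to $\wedge^2=\wedge^+\oplus\wedge^-$, the diagonal blocks of the curvature operator are $\frac{\SS}{12}\id+\WW^\pm$. Let $w_\pm$ be the largest eigenvalue of $\WW^\pm$, so that
\[
V_\pm=\frac{\SS}{6}-w_\pm.
\]
These functions are continuous, and $w_\pm\geq0$ because $\WW^\pm$ is traceless.

Oriented planes $P$ correspond to the forms $(\phi_++\phi_-)/\sqrt2$, where $\phi_\pm\in\wedge^\pm$ are arbitrary unit forms. The plane $P^\perp$ then corresponds to $(\phi_+-\phi_-)/\sqrt2$. The off-diagonal blocks cancel in $\KK(P)+\KK(P^\perp)$, leaving
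\[
2\KK^\perp(P)=\frac{\SS}{6}+\langle\WW^+\phi_+,\phi_+\rangle+\langle\WW^-\phi_-,\phi_-\rangle.
\]
Maximizing gives the known identity (cf. \cite{CR})
\begin{equation}\label{kmax}
2\KK^\perp_{\max}=\frac{\SS}{6}+w_++w_-.
\end{equation}

For a conformal metric $\hat g=u^2g$ we have $\hat\SS=u^{-3}(-6\Delta u+\SS u)$ and $\hat w_\pm=u^{-2}w_\pm$. Therefore
\begin{equation}\label{law}
\hat V_\pm=u^{-3}(-\Delta u+V_\pm u).
\end{equation}

\subsection{\textbf{Topology and Harmonic Forms}}
For any metric on a closed four-manifold, $b_\pm$ is the dimension of the space of harmonic sections of $\wedge^\pm$. For such a section $\omega$, the Weitzenb\"ock formula gives
\[
0=\int_M\Big(|\nabla\omega|^2+\frac{\SS}{3}|\omega|^2-2\langle\WW^\pm\omega,\omega\rangle\Big)\geq2\int_MV_\pm|\omega|^2.
\]
Thus, for each sign,
\begin{equation}\label{bochner}
\text{if some metric on $M$ has $V_\pm>0$, then $b_\pm=0$.}
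\end{equation}

\subsection{\textbf{Basic Estimates}}
The following reduction is from \cite{CT}. We include its proof.

\begin{lemma}\label{reduction}
In Theorem \ref{main}, each of $(2)$, $(3)$, $(4)$ implies $(1)$.
\end{lemma}

\begin{proof}
The bound in $(1)$ can be written in two other ways:
\[
\frac{\SS(2\SS+9\lambda_1)}{12(\SS+3\lambda_1)}
=\frac{\SS}{6}+\Big(\frac{4}{\lambda_1}+\frac{12}{\SS}\Big)^{-1}
=\frac{\SS}{4}-\frac{\SS^2}{12(\SS+3\lambda_1)}.
\]
If $\Rc\geq k>0$, then $\SS\geq4k$, and $\lambda_1\geq\frac43k$ by Lichnerowicz's theorem \cite{Lich}. The middle expression is then at least $\frac23k+\frac16k=\frac56k$, which settles $(2)$.

In any orthonormal frame, $\sum_{j=2}^4\KK^\perp(e_1\wedge e_j)=\SS/4$. Hence
\[
\KK^\perp_{\max}+2\KK^\perp_{\min}\leq\frac{\SS}{4}.
\]
Inserting $(3)$ bounds $\KK^\perp_{\max}$ by the third expression above. Inserting $(4)$ gives $\frac{3(\SS+3\lambda_1)}{2\SS+9\lambda_1}\KK^\perp_{\max}\leq\frac{\SS}{4}$, which is again $(1)$.
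\end{proof}

\section{Conformal Deformation}\label{deform}

We begin with the positivity criterion, which holds in every dimension.

\begin{prop}\label{criterion}
Let $V$ be a continuous function on a closed Riemannian manifold $M$ such that
\[
\lambda_1+V>0\qquad\text{and}\qquad\int_M\frac{V}{\lambda_1+V}>0.
\]
Then there is a smooth function $u>0$ with $-\Delta u+Vu>0$.
\end{prop}

\begin{proof}
Replacing $V$ by a uniformly close smooth function below it, we may assume that $V$ is smooth. The lowest eigenvalue $\mu$ of $-\Delta+V$ has a positive eigenfunction $u$, which we scale to have average $1$. By the Poincar\'e inequality,
\begin{align*}
\mu\int_Mu^2&=\int_M\big(|\nabla u|^2+Vu^2\big)\geq\int_M\big(\lambda_1(u-1)^2+Vu^2\big)\\
&=\int_M(\lambda_1+V)\Big(u-\frac{\lambda_1}{\lambda_1+V}\Big)^2+\lambda_1\int_M\frac{V}{\lambda_1+V}>0.
\end{align*}
Hence $-\Delta u+Vu=\mu u>0$.
\end{proof}

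Next we show that the pinching condition supplies such a potential.

\begin{prop}\label{alternative}
Let $(M,g)$ be a closed four-manifold with $\SS>0$ that satisfies condition $(1)$. Then $V_+$ or $V_-$ satisfies the hypotheses of Proposition \ref{criterion}.
\end{prop}

\begin{proof}
Put $s=\SS/6$, so that $V_\pm=s-w_\pm$. By \eqref{kmax}, condition $(1)$ reads
\begin{equation}\label{pinch}
w_++w_-\leq\frac{2s(s+\lambda_1)}{2s+\lambda_1}.
\end{equation}
The right side is less than both $s+\lambda_1$ and $2s$. Since $w_\pm\geq0$, it follows that
\[
\lambda_1+V_\pm>0\qquad\text{and}\qquad V_++V_->0.
\]
Set $f_\pm=V_\pm/(\lambda_1+V_\pm)$. Adding the fractions and using \eqref{pinch}, we get
\begin{equation}\label{key}
f_++f_-=\frac{2s(s+\lambda_1)-(2s+\lambda_1)(w_++w_-)+2w_+w_-}{(\lambda_1+V_+)(\lambda_1+V_-)}\geq0.
\end{equation}
Suppose that neither $f_+$ nor $f_-$ has positive integral. Then \eqref{key} forces $f_-\equiv-f_+$ and $\int_Mf_+=0$. As $M$ is connected, $f_+$ vanishes at some point. There $V_+=V_-=0$, contradicting $V_++V_->0$.
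\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{conformal} and Corollary \ref{covers}]
By Lemma \ref{reduction}, condition $(1)$ holds. After reversing the orientation if necessary, Propositions \ref{criterion} and \ref{alternative} give a smooth $u>0$ with
\begin{equation}\label{super}
-\Delta u+V_+u>0.
\end{equation}
By \eqref{law}, the metric $\hat g=u^2g$ has $\hat V_+>0$, which proves Theorem \ref{conformal}. Applying \eqref{bochner} to $\hat g$ and to its lifts shows that $b_+=0$ for $M$ and for each of its finite covers.
\end{proof}

\begin{remark}
Identity \eqref{key} explains the bound in $(1)$. At a point where $w_+w_-=0$, the numerator is nonnegative exactly when $(1)$ holds.
\end{remark}

\begin{remark}
Proposition \ref{criterion}, \eqref{law} and \eqref{bochner} give a vanishing theorem with no hypothesis on $\WW^-$: if $\lambda_1+V_+>0$ and $\int_MV_+/(\lambda_1+V_+)>0$, then $b_+=0$. The second inequality must be strict, since the standard metrics on $\mathbb{CP}^2$ and $\mathbb{S}^2\times\mathbb{S}^2$ have $V_+\equiv0$ and $b_+=1$.
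\end{remark}

\section{Harmonic Weyl Tensor}\label{harmonicweyl}

Assume now that $\delta\WW=0$, so that $\delta\WW^+=0$ for either orientation. Let $|\WW^+|^2$ be the sum of the squares of the eigenvalues of $\WW^+$. As in \cite{CT}, we use A. Derdzi\'nski's formula \cite{Derd},
\begin{equation}\label{derd}
\Delta|\WW^+|^2=2|\nabla\WW^+|^2+\SS|\WW^+|^2-36\det\WW^+,
\end{equation}
and the refined Kato inequality for the Weyl tensor \cite{GL,Yang,CGH}, valid where $\WW^+\neq0$:
\begin{equation}\label{kato}
|\nabla\WW^+|^2\geq\tfrac53\big|\nabla|\WW^+|\big|^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{weyl}]
Choose the orientation and the function $u$ as in \eqref{super}, and put $h=|\WW^+|$. If the eigenvalues of $\WW^+$ are $a$, $b$ and $w_+=-a-b$, then
\[
w_+h^2-6\det\WW^+=2w_+(a-b)^2\geq0.
\]
Where $h>0$, \eqref{derd} and \eqref{kato} therefore give $h\Delta h\geq\frac23|\nabla h|^2+3V_+h^2$. For $v=h^{1/3}$, this says that $\Delta v\geq V_+v$.

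Suppose that $\WW^+\not\equiv0$, and let $c>0$ be the maximum of $v/u$, attained at $x$. Then $v$ is positive and smooth near $x$, and $v-cu$ attains its maximum value $0$ there. At $x$, \eqref{super} gives
\[
0\geq\Delta(v-cu)>V_+(v-cu)=0,
\]
which is impossible. Hence $\WW^+\equiv0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Besse} A. L. Besse, \emph{Einstein manifolds}, Springer, Berlin, 1987.

\bibitem{Bettiol} R. G. Bettiol, \emph{Positive biorthogonal curvature on $S^2\times S^2$}, Proc. Amer. Math. Soc. \textbf{142} (2014), 4341--4353.

\bibitem{BH} S. Brendle and P. K. Hung, \emph{A metric on $S^2\times S^2$ with positive sectional curvature}, arXiv:2608.19068.

\bibitem{CGH} D. M. J. Calderbank, P. Gauduchon and M. Herzlich, \emph{Refined Kato inequalities and conformal weights in Riemannian geometry}, J. Funct. Anal. \textbf{173} (2000), 214--255.

\bibitem{CT} X. Cao and H. Tran, \emph{Four-manifolds of pinched sectional curvature}, Pacific J. Math. \textbf{319} (2022), 17--38. Our references are to the version arXiv:1809.05158.

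\bibitem{CW} X. Cao and J.-Y. Wu, \emph{Four-dimensional shrinkers with pinched curvatures}, arXiv:2610.11040.

\bibitem{CZ} B.-L. Chen and X.-P. Zhu, \emph{A conformally invariant classification theorem in four dimensions}, Comm. Anal. Geom. \textbf{22} (2014), 811--831.

\bibitem{CR} E. Costa and E. Ribeiro Jr., \emph{Four-dimensional compact manifolds with nonnegative biorthogonal curvature}, Michigan Math. J. \textbf{63} (2014), 747--761.

\bibitem{Derd} A. Derdzi\'nski, \emph{Self-dual K\"ahler manifolds and Einstein manifolds of dimension four}, Compositio Math. \textbf{49} (1983), 405--433.

\bibitem{DRR} R. Di\'ogenes, E. Ribeiro Jr. and E. Rufino, \emph{Four-manifolds with positive curvature}, Glasg. Math. J. \textbf{63} (2021), 245--257; arXiv:1809.06150.

\bibitem{DELL} J. Dolbeault, M. J. Esteban, A. Laptev and M. Loss, \emph{Spectral properties of Schr\"odinger operators on compact manifolds: rigidity, flows, interpolation and spectral estimates}, C. R. Math. Acad. Sci. Paris \textbf{351} (2013), 437--440.

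\bibitem{Gursky} M. J. Gursky, \emph{Four-manifolds with $\delta W^+=0$ and Einstein constants of the sphere}, Math. Ann. \textbf{318} (2000), 417--431.

\bibitem{GL} M. J. Gursky and C. LeBrun, \emph{On Einstein manifolds of positive sectional curvature}, Ann. Global Anal. Geom. \textbf{17} (1999), 315--328.

\bibitem{LMP} X. Li, E. Matinpour and P. Petersen, \emph{Yau's pinching problem and vanishing of Betti numbers}, arXiv:2611.27950.

\bibitem{Lich} A. Lichnerowicz, \emph{G\'eom\'etrie des groupes de transformations}, Dunod, Paris, 1958.

\bibitem{Ribeiro} E. Ribeiro Jr., \emph{Rigidity of four-dimensional compact manifolds with harmonic Weyl tensor}, Ann. Mat. Pura Appl. \textbf{195} (2016), 2171--2181.

\bibitem{RS} T. Richard and H. Seshadri, \emph{Positive isotropic curvature and self-duality in dimension 4}, Manuscripta Math. \textbf{149} (2016), 443--457.

\bibitem{Seaman} W. Seaman, \emph{Harmonic two-forms in four dimensions}, Proc. Amer. Math. Soc. \textbf{112} (1991), 545--548.

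\bibitem{Yang} D. Yang, \emph{Rigidity of Einstein 4-manifolds with positive curvature}, Invent. Math. \textbf{142} (2000), 435--450.

\bibitem{Yau} S. T. Yau, \emph{Open problems in geometry}, Proc. Sympos. Pure Math. \textbf{54}, Part 1, Amer. Math. Soc., 1993, 1--28.

\end{thebibliography}
\end{document}
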